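\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\head}[1]{\medskip\noindent\underline{#1}\ }

\begin{document}

\begin{center}
{\LARGE\bf The Vacua of 5d, $\mathcal N=2$ Gauged Yang-Mills/Einstein/Tensor Supergravity:\\[2pt]
General Gaugings of the Symmetric Space Theories}\\[8pt]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine all critical points of the scalar potential for every gauging of five-dimensional $\mathcal N=2$ supergravity with vector and tensor multiplets in the generic Jordan, magical and symmetric non-Jordan families. The gauge group may be non-Abelian, non-compact or non-semisimple, its representation need not be completely reducible, and either $U(1)_R$ or $SU(2)_R$ may be gauged. In the Jordan theories, gauge invariance brings each critical point to a normal form from which the whole scalar spectrum follows. Every such vacuum is perturbatively stable: apart from Goldstone bosons, the masses obey $m^2\ge\frac23U$, where $U$ is the vacuum energy. No gauging of a magical theory has a de Sitter vacuum. Exactly two magical gaugings, with $U(2)$ and $U(3)$, have non-supersymmetric anti-de Sitter vacua, and we give these in closed form. In the non-Jordan family the mass bound fails and all de Sitter vacua are tachyonic. The only stable de Sitter vacua of the three families therefore come from gauging a boost in the generic Jordan family, and they are global minima.
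\end{abstract}

\section{Introduction}

Five-dimensional gauged supergravity with eight supercharges is widely used to describe holographic flows and brane worlds. It also provides some of the few stable de Sitter vacua known in extended supergravity \cite{CS}. These applications start from the critical points of the scalar potential, and once tensor multiplets are present these have been found only model by model.

Without hypermultiplets, the ungauged theory is fixed by a cubic form \cite{GST1}. There are three known families with symmetric scalar manifolds \cite{GST1,GST3,dWVP}:
\begin{itemize}
\item the \emph{generic Jordan family}, $SO(1,1)\times SO(n-1,1)/SO(n-1)$;
\item the four \emph{magical} theories, based on the Jordan algebras $J_3^{\mathbb A}$ with $\mathbb A=\R,\C,\mathbb H,\mathbb O$, for which we write $q=\dim\mathbb A$;
\item the \emph{non-Jordan family}, $SO(n,1)/SO(n)$.
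\end{itemize}
We call the first two families the Jordan theories. One can gauge a group $K$ of symmetries of the cubic form together with $U(1)_R$ or $SU(2)_R$. Charged vectors that are not gauge fields then become tensor fields and contribute to the potential \cite{GZ1,GZ3,CD,B}.

The following is known about the resulting vacua.

(i) The $U(1)_R$ potential of the Jordan theories without tensors was analyzed in \cite{GST2}, and $SU(2)_R$ gaugings in \cite{GZ3}. General conditions for supersymmetric anti-de Sitter (AdS) vacua are given in \cite{LM}.

(ii) G\"unaydin and Zagermann \cite{GZ2} solved the generic model with $n=3$. They found a circle of non-supersymmetric AdS vacua for $K=SO(2)$ and a line of de Sitter (dS) vacua for $K=SO(1,1)$. They left the non-Abelian magical gaugings and the non-Jordan family open.

(iii) Cosemans and Smet \cite{CS} extended the $SO(1,1)$ gauging to all $n$ and to $SU(2)_R$, and proved that its dS vacua are locally stable. In several $J_3^\R$ and $J_3^\C$ models they found no dS vacua. They noticed additional AdS points in a $U(2)$ model without analyzing them, and left $J_3^{\mathbb H}$ and $J_3^{\mathbb O}$ open.

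(iv) \"Ogetbil \cite{O} surveyed all three families. He reported dS points in the magical family and stated that his analysis of that family is incomplete.

(v) Gaugings that can arise from consistent truncations were listed in \cite{JMPW} and scanned for supersymmetric vacua in \cite{JM}.

The works in (ii)--(iv) use the tensor couplings of \cite{GZ1}, for which $C_{IJM}=0$. Supersymmetry allows more general ones \cite{B}.

In this paper we find all critical points for all gaugings allowed by \cite{B}, in all three families. For the Jordan theories we prove the following.
\begin{enumerate}
\item[(A)] A critical point at which the tensor potential is non-zero has a normal form with two parameters. This form lives in a subalgebra of the Jordan algebra of the three-scalar model of \cite{GZ2}.
\item[(B)] At every critical point, with vacuum energy $U$, all scalars other than Goldstone bosons have $m^2\ge\frac23U$. In AdS this is the Breitenlohner--Freedman (BF) bound \cite{BF}.
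\item[(C)] Non-supersymmetric AdS vacua correspond one to one to the unit eigenvectors of negative mass squared among the tensor multiplet scalars of a supersymmetric AdS vacuum. Among the magical theories they occur only for $J_3^\C$ with $K=U(2)$ and $J_3^{\mathbb H}$ with $K=U(3)$.
\item[(D)] There are no dS vacua in the magical theories. In the generic family they exist under an explicit necessary and sufficient condition, form one gauge orbit, and are global minima.
\end{enumerate}
For the non-Jordan family we list all vacua and show that (B) fails. Throughout, stability refers to the scalar masses of the classical two-derivative theory.

Section 2 puts the gauged theory into algebraic form. Section 3 proves (A), (B) and the first part of (D). Section 4 lists the vacua of the Jordan theories, Section 5 treats the non-Jordan family, and Section 6 concludes. The appendix collects the Jordan algebra identities that we use.

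\section{Gauged Yang-Mills/Einstein/tensor supergravity in algebraic form}

Let $J$ be the vector space that carries the combined vector and tensor index $\tilde I=(I,M)$, and let $N(h)=C_{\tilde I\tilde J\tilde K}h^{\tilde I}h^{\tilde J}h^{\tilde K}$. The scalar manifold $\mathcal M$ is a component of $N=1$ on which the metric
\begin{equation}
|dh|_h^2=-\partial_{\tilde I}\partial_{\tilde J}\ln N\;dh^{\tilde I}dh^{\tilde J}
\end{equation}
is positive. The scalars enter the Lagrangian through $-\frac14|\partial h|_h^2-U$. An AdS vacuum of radius $L$ has $U=-6/L^2$.

A gauging assigns to each $x\in J$, linearly, a generator $\Theta_x$ that preserves $N$. It also involves an antisymmetric map $Z:J^*\to J$, which is the matrix $\Omega^{MN}$ extended by zero. The tensor fields take values in $T=\operatorname{Im}Z$. Equations (2.1)--(2.5) of \cite{B} imply
\begin{equation}\label{con}
\Theta_xx=Z\,dN(x),\qquad \Theta_\tau=0\quad(\tau\in T),\qquad [\Theta_x,\Theta_y]=\Theta_{\Theta_xy}.
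\end{equation}
This way of writing the constraints is familiar from the embedding tensor formalism \cite{dWST}. We do not assume that $T$ has an invariant complement.

The R-symmetry gauging is specified by covectors $V^\alpha$ with $ZV^\alpha=0$. For $U(1)_R$ there is one gauge invariant covector $V$, which we allow to vanish. For $SU(2)_R$ there are three independent covectors with
\begin{equation}\label{equi}
V^\alpha(\Theta_xy)=\kappa\,\epsilon^{\alpha\beta\gamma}V^\beta(x)V^\gamma(y),\qquad\kappa\ne0 .
\end{equation}
With $W^\alpha=V^\alpha(h)$, the potential is \cite{GZ1,CD,B}
\begin{equation}\label{Ugen}
U=\tfrac12|\Theta_hh|_h^2+\sum_\alpha\Big(\tfrac12|dW^\alpha|^2-\tfrac13(W^\alpha)^2\Big).
\end{equation}
In the notation of \cite{GZ2}, $U=g^2P+g_R^2P^{(R)}$, $Z=g\Omega/(6\sqrt2)$ and $V=2\sqrt3\,g_RV_I$. A vacuum is supersymmetric when $\Theta_hh=0$ and $dW^\alpha=0$.

For $\tau\in T$, (\ref{con}) gives $Z\,dN(\tau)=0$. Hence $dN(\tau)$ annihilates $T$, and
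\begin{equation}\label{null}
N|_T=0 .
\end{equation}
This is the condition $C_{MNP}=0$.

In Sections 3 and 4, $J$ is a Euclidean Jordan algebra of degree three with norm $N$ and unit $e$. We identify $J^*$ with $J$ by the trace form $(x,y)$, so that $dN(x)=x^\#$ and $T^\perp=\ker Z$. Polarizing (\ref{con}) gives, for $x,y\in J$ and $\tau,\tau'\in T$,
\begin{equation}\label{pol}
\Theta_xy+\Theta_yx=Z(x\times y),\qquad \Theta_x\tau=Z(x\times\tau),\qquad Z(\tau\times\tau')=0 .
\end{equation}
The potential becomes
\begin{equation}\label{UJ}
U=\tfrac12|Zh^{-1}|_h^2-(Q,h^{-1}),\qquad Q=\sum_\alpha (V^\alpha)^\# .
\end{equation}
For $U(1)_R$, $Q$ is the dual element of \cite{GST2}. The gauge group fixes or rotates the $V^\alpha$, so
\begin{equation}\label{inv}
\Theta_xQ=0\qquad\text{for all }x .
\end{equation}

The invariance group of $N$ is transitive on $\mathcal M$. We can therefore move any point to $e$ if we transform the gauging with it, as is done for other supergravities in \cite{DGR,DI}. We call this a change of frame. It preserves the numbers of positive and negative eigenvalues of $Q$. At the point $h=\exp a$, with $\tr a=0$,
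\begin{equation}\label{Ua}
U=\tfrac12|\mathsf gZ\mathsf g\,e|^2-(Q,\mathsf g\,e),\qquad \mathsf g=\exp(-L_a).
\end{equation}

\section{General properties of the critical points of the Jordan theories}

\subsection{The element $Q$}

Suppose first that $Q=\mu e$ with $\mu\neq0$. By (\ref{inv}), every $\Theta_x$ annihilates $e$ and is therefore a derivation. Put $D=\Theta_e$. Then $Ze=De=0$, and (\ref{con}) and (\ref{pol}) with $y=e$ give
\begin{equation}\label{ZD}
Z=-D,\qquad[\Theta_x,D]=0 .
\end{equation}

\head{The $U(1)_R$ gauging:}
Here $N(Q)=N(V)^2$ and $Q^\#=N(V)V$. Thus
\begin{equation}\label{QU1}
N(Q)\ge0,\quad\text{and $Q$ never has rank two.}
\end{equation}

\head{The $SU(2)_R$ gauging:}
We claim that
\begin{equation}\label{QSU2}
\text{$Q$ is non-zero, has no positive eigenvalue, and is not a multiple of $e$.}
\end{equation}
By (\ref{equi}) the gauge algebra maps onto $\mathfrak{su}(2)$. By Levi's theorem it then contains a subalgebra $\mathfrak s\cong\mathfrak{su}(2)$ under which the $V^\alpha$ form a triplet. If $h$ is fixed by $\mathfrak s$, then $W^\alpha(h)=0$, and (\ref{Ugen}) and (\ref{UJ}) give $(Q,h^{-1})<0$. Such points exist, by averaging over the compact group, and we move one to $e$. Now $\mathfrak s$ acts by derivations and fixes $Q$, so it fixes the positive part $Q_+$ of $Q$. It follows that $(Q,Q_++\varepsilon e)<0$ for all $\varepsilon>0$. Hence $Q\ne0$ and $Q_+=0$.

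It remains to exclude $Q=\mu e$ with $\mu<0$, in any frame. In that case (\ref{ZD}) shows that $\ker D$ is an invariant subalgebra containing the $V^\alpha$, and that $\Theta_xy=-\Theta_yx$ on it. If $x\in\ker D$ is orthogonal to the $V^\alpha$, then (\ref{equi}) gives $\Theta_xV^\alpha=0$, so $\Theta_{V^\alpha}x=0$. Under the rotations generated by the $\Theta_{V^\alpha}$, $\ker D$ therefore consists of one triplet and singlets. The spin-two part of $V^\alpha\times V^\beta\in\ker D$ must then vanish. So $Q=3(V^1)^\#$ and $N(Q)\ge0$, which contradicts $\mu<0$.

\subsection{The normal form}

Let $w=Ze$, and note that $\tr w=(e,Ze)=0$. Expanding (\ref{Ua}) gives
\begin{align}
U={}&\tfrac12|w|^2-\tr Q+(Q+Zw-w^2,a)\nonumber\\
&+\tfrac12\Big[|Za|^2+4(a\circ w,Za)+2|a\circ w|^2-(Q+Zw,a^2)\Big]+O(a^3).\label{exp}
\end{align}
Thus $e$ is a critical point if and only if, for some real $\mu$,
\begin{equation}\label{crit}
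Q=\mu e+w^2-Zw .
\end{equation}

\head{Case 1: $w=0$.}
Then $Q=\mu e$ and $U=-3\mu$, and (\ref{QU1}) and (\ref{QSU2}) exclude $\mu<0$. For $\mu=0$ we have a Minkowski vacuum. For $\mu>0$ the gauging is of $U(1)_R$ type with $V=\pm\sqrt\mu\,e$, and we have a supersymmetric AdS vacuum.

\head{Case 2: $w\ne0$.}
Since $w\in T$, we have $N(w)=0$, so the eigenvalues of $w$ are $t,-t,0$ with $t>0$. Write
\[
w=tp,\qquad f=p^2,\qquad c=e-f=-p^\# .
\]
Then $c$ is a primitive idempotent, and $Zc=0$ by (\ref{pol}). We use its Peirce decomposition $J=\R c\oplus S\oplus\Gamma$, described in the appendix.

The generator $A=\Theta_e$ satisfies $Ae=w$. Hence $A=L_w+D$ for a derivation $D$. By (\ref{pol}),
\begin{equation}\label{AT}
A\tau=(\tr\tau)\,w-Z\tau\qquad(\tau\in T).
\end{equation}
Put $\delta=Dp$. This element is orthogonal to $c$, $f$ and $p$, so $p\circ\delta=\frac12\gamma_p\delta_S$. The element
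\[
\ell=Ap=-Zp=tf+\delta
\]
lies in $T$, and (\ref{crit}) reads $Q=\mu e+2t^2f+t\delta$. Since $Df=2p\circ\delta$, the condition $AQ=0$ becomes
\begin{equation}\label{AQ}
D\delta+5t\,p\circ\delta+(\mu+2t^2)p=0 .
\end{equation}

We now compute $N(\delta)$ in two ways. First take the inner product of (\ref{AQ}) with $p\circ\delta$. We have $(p,p\circ\delta)=0$, $|p\circ\delta|^2=\frac14|\delta_S|^2$, and
\[
(D\delta,p\circ\delta)=\tfrac12\big(D(\delta^2),p\big)=-\tfrac12\tr\delta^3=-\tfrac32N(\delta).
\]
Therefore $N(\delta)=\frac56t|\delta_S|^2$. Second, (\ref{null}) gives
\[
0=N(tf+\delta)=t(f,\delta^\#)+N(\delta)=-\tfrac12t|\delta_S|^2+N(\delta).
\]
The two results agree only if $\delta_S=0$.

Hence $\delta=su$, where $s\ge0$ and $u\in\Gamma$ is orthogonal to $f$ and $p$, with $u^2=f$. If $s=0$, all terms containing $u$ are to be dropped below. We now have $Df=Dc=0$. Equation (\ref{AQ}) gives $\mu=s^2-2t^2$ and $Du=-sp$, so that $A\ell=(t^2-s^2)p$. Applying (\ref{AT}) to $\ell$ determines $Zu$. We arrive at the normal form
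\begin{equation}\label{nf}
\begin{gathered}
Zc=0,\qquad Zf=tp,\qquad Zu=sp,\qquad Zp=-(tf+su),\\
Q=\mu c+s(sf+tu),\qquad\mu=s^2-2t^2,\qquad U=3(t^2-s^2).
\end{gathered}
\end{equation}
The span of $c,f,p,u$ is the Jordan algebra of the three-scalar model of \cite{GZ2}. This proves (A).

The eigenvalues of $Q$ are $s^2-2t^2$, $s(s+t)$ and $s(s-t)$. For $U(1)_R$, (\ref{QU1}) excludes $t\le s\le\sqrt2\,t$. For $SU(2)_R$, (\ref{QSU2}) requires $s=0$. Two possibilities remain:
\begin{equation}\label{two}
0\le s<t\quad(\text{dS}),\qquad\qquad s>\sqrt2\,t\quad(\text{AdS}).
\end{equation}
In both cases $\mu\ne0$ and supersymmetry is broken.

\subsection{The Peirce space $S$}

We continue with Case 2. Let $E$ be the orthogonal complement of $f,p,u$ in $\Gamma$. By (\ref{nf}) and antisymmetry, $Z$ preserves $E\oplus S$. Let $Z_S:S\to S$ and $B:S\to E$ be its blocks on $S$. The generator $A$ preserves $S$, because $Dc=0$.

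Take $b\in S$ and put $Y=\Theta_b$. Equations (\ref{pol}) and (\ref{cross}) give
\[
Yp=Z\gamma_pb,\qquad Y\ell=Z(s\gamma_u-t)b,\qquad Ye=-(Z+A)b .
\]
Since $Q=\mu e+t(tf+\ell)$, gauge invariance requires $\mu Ye+tY(tf+\ell)=0$. By (\ref{eps}), the $S$-component of $Yx$ for $x\in\Gamma$ is $\gamma_x\epsilon$. Taking $x=p$ shows that $\epsilon=\gamma_pZ_S\gamma_pb$. Also $Yc$ has no $E$-component, so $(Yf)_E=(Ye)_E=-Bb$. The $S$- and $E$-components of $YQ=0$ are therefore
\begin{align}
\mu\,(Z_S+A|_S)&=t\,(2t+s\gamma_u)\,\gamma_pZ_S\gamma_p ,\label{Seq}\\
s\,B\,(s-t\gamma_u)&=0 .\label{Beq}
\end{align}

\head{The dS case:}
Let $\tau\in T\cap(E\oplus S)$. By (\ref{null}),
\[
0=(\ell\times\tau,\tau)=-\big(\tau_S,(t-s\gamma_u)\tau_S\big).
\]
The operator $t-s\gamma_u$ is positive for $s<t$, so $\tau_S=0$. Thus $Z_S=0$, and (\ref{Seq}) gives $A|_S=0$. But the symmetric part of $A|_S$ is $\frac t2\gamma_p$, which is invertible. We conclude that
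\begin{equation}\label{S0}
S=0\quad\text{at every dS vacuum.}
\end{equation}
In a magical algebra $\dim S=2q$, so these theories have no dS vacua.

\head{The AdS case:}
Here (\ref{Beq}) gives $B=0$. The operators $\gamma_p$, $\gamma_u$ and $\omega=\gamma_u\gamma_p$ generate the real $2\times2$ matrices, so $S=\R^2\otimes S'$. Write
\[
Z_S=z_0+z_1\gamma_p+z_2\gamma_u+z_3\omega ,
\]
where the $z_i$ act on $S'$. Antisymmetry of $Z_S$ makes $z_0,z_1,z_2$ antisymmetric and $z_3$ symmetric. From $[D,\gamma_x]=\gamma_{Dx}$ we get $A|_S=\frac t2\gamma_p+\frac s2\omega+D'$, with $D'$ acting on $S'$. The $\gamma_u$- and $\omega$-components of (\ref{Seq}) are
\[
sz_2=tz_0,\qquad s^2z_3+\tfrac12\mu s=st\,z_1 .
\]
The left side of the second equation is symmetric and the right side antisymmetric. Hence $z_1=0$ and $z_3=-\mu/2s$.

The condition $Z(p\times\tau)=0$ gives $Z_S\gamma_pZ_S=0$, which reduces to $(1-t^2/s^2)z_0^2=-z_3^2$. Therefore
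\begin{equation}\label{ZS}
Z_S=\frac\mu2\left[\frac{j\,(1+\frac ts\gamma_u)}{\sqrt{s^2-t^2}}-\frac\omega s\right],
\end{equation}
where $j$ is an orthogonal complex structure on $S'$. In a magical theory $\dim S'=q$, so $q$ must be even.

\subsection{The mass spectrum}

By (\ref{exp}) and (\ref{crit}), the quadratic part of $U$ is $\frac12(a,Ha)$, with
\begin{equation}\label{H}
H=-Z^2+2[L_w,Z]+2L_w^2-L_{w^2}-\mu .
\end{equation}
The squared masses are twice the eigenvalues of this form on traceless $a$.

In Case 1 we have $H=-Z^2+\frac13U$, and $-Z^2\ge0$. In Case 2 the form is block diagonal, with the following blocks.

\begin{itemize}
\item For $a=x(2c-f)+yu+zp$, inserting (\ref{nf}) gives
\[
(a,Ha)=(24t^2-6s^2)x^2-12st\,xy+2t^2y^2,\qquad|a|^2=6x^2+2y^2+2z^2 .
\]
The eigenvalues are $4t^2$, $t^2-s^2$ and $0$; the second is absent if $s=0$. The zero mode $p$ is a Goldstone boson, since $\Theta_ee=tp$.

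\item On $E$ we have $L_w=0$ and $L_{w^2}=t^2$, so $H=-Z^2+t^2-s^2$.

\item The block $S$ occurs only in AdS. On it $H=-Z_S^2+t[\gamma_p,Z_S]-\mu$. Scale $s$ to $1$ and put $t=\sin\vartheta$. Equation (\ref{ZS}) gives
\begin{align*}
-Z_S^2&=\frac{\mu^2}{2\cos^2\vartheta}\,(1+t\gamma_u+\cos\vartheta\,j\omega),\\
t[\gamma_p,Z_S]&=\mu\Big(t\gamma_u-\frac{t^2}{\cos\vartheta}\,j\omega\Big).
\end{align*}
With $\mu=1-2t^2$, these add up to
\[
H=-\frac{\mu}{2\cos^2\vartheta}\,\big(1-\sin3\vartheta\,\gamma_u-\cos3\vartheta\,j\omega\big).
\]
The operators $\gamma_u$ and $j\omega$ are anticommuting involutions. Restoring $s$, the eigenvalues are $0$ and $-\mu s^2/(s^2-t^2)$, with equal multiplicities.
\end{itemize}

\head{Summary for the masses:}
In Case 2 the values of $m^2$ are
\begin{equation}\label{spec}
0,\qquad8t^2,\qquad\tfrac23U,\qquad\big(\tfrac23U-2Z^2\big)\big|_E,\qquad
\Big\{0,\ \tfrac23U+\frac{2t^4}{s^2-t^2}\Big\}\ \text{on }S,
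\end{equation}
where we used $\mu s^2=(s^2-t^2)^2-t^4$. In both cases, every scalar other than the Goldstone boson $p$ has $m^2\ge\frac23U$. This proves (B).

\section{The vacua of the Jordan theories}

By Section 3.2, the signature of $Q$ decides which vacua can occur.
\begin{enumerate}
\item[a)] If $Q=0$, the vacua are exactly the points with $Zh^{-1}=0$. They are Minkowski vacua, and they are supersymmetric only for $V=0$.
\item[b)] If $Q$ is positive definite, all vacua are AdS.
\item[c)] For any other $Q$, all vacua are dS.
\end{enumerate}

\subsection{The anti-de Sitter vacua}

In case b), choose the frame in which $Q=\mu_0e$. By (\ref{ZD}), $Ze=0$, so $e$ is a supersymmetric vacuum with energy $U_0=-3\mu_0$. It is the only one, since Case 1 requires $h\propto Q$.

Let $\tau\in T$ satisfy $Z^2\tau=-\nu^2\tau$ with $\nu>0$ and $|\tau|^2=2$, and define
\begin{equation}
r=\nu^2/\mu_0 .
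\end{equation}
By (\ref{H}), the scalar $\tau$ has $m^2L^2=4(r-1)$ in the supersymmetric vacuum.

Since $\tr\tau=N(\tau)=0$, the element $c=-\tau^\#$ is a primitive idempotent and $f=e-c=\tau^2$. Moreover $Dc=-Zc=0$, so $\tau\circ D\tau=0$. It follows that $p=Z\tau/\nu$ lies in $\Gamma$, is orthogonal to $f$ and $\tau$, and has $p^2=f$. Consider the point
\begin{equation}\label{hvac}
h=\exp a,\qquad a=\sigma(f-2c)-\theta\tau,\qquad\theta>0 .
\end{equation}
Moving it to $e$ replaces $Z$ by $\mathsf gZ\mathsf g$. This has the form given in the first line of (\ref{nf}), with $u=\tau$ and
\[
t=e^{-2\sigma}\nu\sinh\theta,\qquad s=e^{-2\sigma}\nu\cosh\theta .
\]
At the same time $Q$ becomes $\mu_0[e^{2\sigma}c+e^{-\sigma}(\cosh\theta\,f+\sinh\theta\,\tau)]$. Equation (\ref{crit}) is then equivalent to $e^{3\sigma}=r\cosh\theta$ and $e^{6\sigma}=r(1-\sinh^2\theta)$, that is,
\begin{equation}\label{sol}
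\sinh^2\theta=\frac{1-r}{1+r},\qquad e^{6\sigma}=\frac{2r^2}{1+r}.
\end{equation}
There is a solution exactly when $r<1$.

Conversely, start from any AdS point (\ref{nf}). Set $\tau=u$, $\tanh\theta=t/s$ and $e^{3\sigma}=\mu/(s\sqrt{s^2-t^2})$. The transformation $\mathsf g^{-1}$ makes $Q$ proportional to $e$ and makes $u$ an eigenvector of $Z^2$. So every non-supersymmetric AdS vacuum has the form (\ref{hvac}). Different $\tau$ give different points, because $-\theta\tau$ is the $T$-component of $a$.

\head{Summary for the AdS vacua:}
If $Q$ is positive definite, there is exactly one supersymmetric vacuum. The remaining vacua are the points (\ref{hvac}), (\ref{sol}). They form one sphere for each eigenvalue $\nu^2$ of $-Z^2$ with $0<r<1$, and their energy is
\begin{equation}\label{UAdS}
U=U_0\left[\frac{(1+r)^2}{4r}\right]^{1/3}<U_0 .
\end{equation}
Let $\nu_i^2$ be the eigenvalues of $-Z^2$ on $E$ in the supersymmetric frame. Since $\mathsf g=e^{-\sigma}$ on $E$, (\ref{spec}) becomes
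\begin{equation}\label{mAdS}
m^2L^2=0,\quad16\,\frac{1-r}{1+r},\quad-4,\quad4\Big(\frac{\nu_i^2}{\nu^2}-1\Big),\quad
\Big\{0,\ -\frac{16r}{(1+r)^2}\Big\}\ \text{on }S .
\end{equation}

\subsection{The generic Jordan family}

Here $J=\R c\oplus\Gamma$, and $N(\xi c+x)=\xi\langle x,x\rangle$ for a Lorentzian product of signature $(+,-,\dots,-)$ on $\Gamma$.\footnote{We take $n=\dim\Gamma\ge2$. For $n=2$ any of the three primitive idempotents can play the role of $c$.} In every vacuum of Case 2, the idempotent of Section 3 is this $c$. For dS this follows from (\ref{S0}). For AdS it follows because $f,p,u$ are independent, whereas a non-central idempotent has a two-dimensional $\Gamma$. The AdS vacua are thus those of Section 4.1 with $S=0$. It remains to find the dS vacua.

Every generator preserves $\R c$ and $\Gamma$. At a dS vacuum $Q$ has the $c$-component $\mu\ne0$, so (\ref{inv}) requires
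\begin{equation}\label{nodil}
\Theta_yc=0\qquad\text{for all }y\in J .
\end{equation}
Assume this. Then $\Lambda=\Theta_c$ lies in $\mathfrak{so}(n-1,1)$. For $x\in\Gamma$, the vector $\Theta_xx=\langle x,x\rangle Zc$ is Lorentz orthogonal to $x$, which forces $Zc=0$. Equation (\ref{pol}) then gives $Zx=\Lambda\bar x$. Conversely, every $\Lambda$ occurs, for instance in the gauging $\Theta_{\xi c+x}=\xi\Lambda$.

For $U(1)_R$, write $V=v_0c+\bar v$ with $v\in\Gamma$. Then $\Lambda v=0$, and at $h=\xi c+x$,
\begin{equation}\label{Ugeneric}
U=-\xi^3\langle\Lambda x,\Lambda x\rangle-\frac{\langle v,v\rangle}{\xi}-2v_0\,\xi\langle v,x\rangle,\qquad\langle x,x\rangle=\frac1\xi .
\end{equation}
For $SU(2)_R$, (\ref{equi}) and (\ref{nodil}) give $v_0^\alpha=0$. The same formula then holds with $v_0=0$ and with $\langle v,v\rangle$ summed over the triplet.

In the normal form (\ref{nf}) we have $\Lambda^2p=(t^2-s^2)p$. A dS vacuum therefore requires real eigenvalues $\pm\beta\ne0$ of $\Lambda$. In that case $\Lambda$ is a boost in a timelike plane plus a rotation of the orthogonal complement. The complement is Euclidean, with norm $\|\cdot\|$, and contains $v$. Let $x_\perp$ be the projection of $x$ to it, and put
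\[
y=x_\perp+\frac{v_0\,v}{\beta^2\xi^2},\qquad\rho=\frac{v_0^2}{\beta^2}.
\]
The boost plane contributes $\beta^2(\xi^{-1}+\|x_\perp\|^2)$ to $-\langle\Lambda x,\Lambda x\rangle$. Completing the square gives
\begin{equation}\label{sos}
U=\xi^3\big(\beta^2\|y\|^2+\|\Lambda y\|^2\big)+\beta^2\xi^2+\frac{(1-\rho)\|v\|^2}{\xi}.
\end{equation}
The variables $\xi$, $y$ and the rapidity in the boost plane are global coordinates on $\mathcal M$.

\head{Summary for the dS vacua:}
A dS vacuum exists if and only if (\ref{nodil}) holds, $\Lambda$ has real eigenvalues $\pm\beta\neq0$, $v\ne0$ and $\rho<1$. The critical points are then
\begin{equation}
y=0,\qquad2\beta^2\xi^3=(1-\rho)\|v\|^2,\qquad U=3\beta^2\xi^2 .
\end{equation}
They form a single gauge orbit, and by (\ref{sos}) they are global minima. The first term of (\ref{Ugeneric}) takes the value $t^2=\beta^2\xi^2(1+\rho)/(1-\rho)$ there. Moving the vacuum to $e$ replaces $\Lambda$ by a conjugate of $\xi\Lambda$, so (\ref{spec}) gives
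\begin{equation}\label{mdS}
\frac{m^2}{U}=0,\qquad\frac83\,\frac{1+\rho}{1-\rho},\qquad\frac23\Big(1+\frac{\nu_i^2}{\beta^2}\Big).
\end{equation}
Here $\nu_i^2$ runs over the $n-2$ eigenvalues of $-\Lambda^2$ on the complement. This completes the proof of (D).

For the models of \cite{GZ2}, one has $1/r=32\lambda V_0^2$ in the compact gauging and $\rho=32\lambda V_0^2$ in the non-compact one, where $\lambda=g_R^2/g^2$. The conditions $r<1$ and $\rho<1$ reproduce the two thresholds found there. For $\nu_i=0$, (\ref{mdS}) reproduces the spectrum of \cite{CS}.

\subsection{The magical theories}

We now determine which magical gaugings have non-supersymmetric AdS vacua. By Section 3.3 we may assume $q\ge2$. In the supersymmetric frame all $\Theta_x$ are derivations, and $D=-Z\ne0$.

The derivations that annihilate a Jordan frame form $\mathfrak u(1)^2$, $\mathfrak{su}(2)^3$ and $\mathfrak{so}(8)$ for $q=2,4,8$. These subalgebras have maximal rank. We may therefore assume that $D$ annihilates the diagonal idempotents $c_0,c_1,c_2$. Let $J_{ik}$ be the off-diagonal spaces, and put $D_i=\Theta_{c_i}$, so that $D=D_0+D_1+D_2$.

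Equation (\ref{pol}) gives $D_ic_i=0$ and $D_1c_2+D_2c_1=Zc_0=0$. Since $D_1c_1=D_2c_2=0$, we have $D_1c_2\in J_{02}$ and $D_2c_1\in J_{01}$, so both vanish. By symmetry, each $D_i$ annihilates the whole frame. For $y\in J_{12}$, (\ref{pol}) gives $D_0y+\Theta_yc_0=Dy$. As $\Theta_yc_0\in J_{01}\oplus J_{02}$, it follows that
\begin{equation}\label{Di}
D_0=D\quad\text{on }J_{12},\qquad\text{and cyclically.}
\end{equation}

\head{Case $q=8$:}
The algebra $\mathfrak{so}(8)$ acts faithfully on each $J_{ik}$. Hence $D_i=D$ and $D=3D$, which contradicts $D\ne0$.

\head{Case $q=4$:}
Write $D=(d_0,d_1,d_2)$, with imaginary quaternions acting as $y_{ik}\mapsto d_iy_{ik}-y_{ik}d_k$. Equation (\ref{Di}) and $D=\sum D_i$ give $D_0=(-d_0,d_1,d_2)$. For $\tau\in T\cap J_{01}$ we have $D_0\tau=Z(c_0\times\tau)=0$. Thus $D_0D=|d_0|^2-|d_1|^2$ vanishes on $J_{01}$. By symmetry all $|d_i|$ are equal, so $D$ is conjugate to a multiple of $(i,i,i)$, and $\ker D=J_3^\C$.

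\head{Case $q=2$:}
Here $D$ rotates the three planes $J_{ik}$ at rates that sum to zero. By (\ref{null}), one of the rates vanishes. Hence $\ker D=\R\oplus J_2^\C$.

\medskip
In the two surviving cases the norm can be written as
\[
J_3^{\mathbb H}:\quad N=\det x-z^\dagger xz,\qquad\qquad
J_3^\C:\quad N=\xi\det x-z^\dagger xz .
\]
Here $z\in T=\C^d$, $x$ is a complex Hermitian $d\times d$ matrix, and $d=3$ or $2$, respectively. The subspace $T$ and the unit generate $J$. A derivation is therefore fixed by its action on $T$, and so (\ref{pol}) determines every $\Theta_y$ from $D$. The unique solution is
\begin{equation}
\Theta_{(x,z)}(x',z')=\big(i\nu[x,x'],\ i\nu xz'\big),\qquad Z(x,z)=(0,-i\nu z),
\end{equation}
with $\xi$ a spectator. It satisfies (\ref{con}), because the $z$-component of $(x,z)^\#$ is $-xz$. These are the known $U(3)$ and $U(2)$ gaugings \cite{GZ1,CS,JMPW}.

The group $U(d)$ is transitive on the unit sphere of $T$. Taking $z$ along a coordinate axis shows that $E\subset\ker Z$.

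\head{Summary for the magical theories:}
Apart from Minkowski vacua and supersymmetric AdS vacua, the only critical points are the following, and they exist exactly when $r<1$:
\begin{center}
\begin{tabular}{c|c|c|c}
$J$ & $K$ & tensor fields & vacua\\\hline
$J_3^\C$ & $U(2)$ & 4 & $S^3=U(2)/U(1)$\\
$J_3^{\mathbb H}$ & $U(3)$ & 6 & $S^5=U(3)/U(2)$
\end{tabular}
\end{center}
They are AdS vacua with energy (\ref{UAdS}). Their spectrum, with multiplicities in brackets, is
\begin{equation}
m^2L^2=-4\ [q],\qquad-\frac{16r}{(1+r)^2}\ [q],\qquad0\ [q+1],\qquad16\,\frac{1-r}{1+r}\ [1].
\end{equation}
All massless scalars are Goldstone bosons of $K$. This completes the proof of (C).

The absence of dS vacua disagrees with \cite{O}, which treats Abelian gaugings of $J_3^\R$ with tensor fields. We note the following obstruction to such gaugings. For a generator of $SO(2)$ or $SO(1,1)$ in $SL(3,\R)$, choose a complex eigenbasis in which the first eigenvalue is non-zero. The norm contains the monomial $h_{11}h_{23}^2$, and all three of its factors are charged. Dualizing all charged vectors therefore violates $C_{MNP}=0$.

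\section{The non-Jordan family}

Now let $N=\xi^1(\xi^0\xi^1-|b|^2)$ with $b\in\R^{n-1}$. Its symmetries include a dilatation and the Euclidean group of $\R^{n-1}$ \cite{GST3,dWVP}. In the coordinates
\[
(\xi^0,\xi^1,b)=(\phi^{-2}+\phi|y|^2,\ \phi,\ \phi y),
\]
the metric is $6(d\ln\phi)^2+2\phi^3|dy|^2$.

The space $T$ is even-dimensional, and by (\ref{null}) one of the two factors of $N$ vanishes on it. A Lorentzian light cone contains no plane, so $T$ lies in the hyperplane $\xi^1=0$. Then $Z\,d\xi^1=0$ and
\[
\Theta_hh=\phi^2Z(d\xi^0-2y\cdot db).
\]
This vector leaves $\phi$ fixed and shifts $y$ by $\phi\chi$, where $\chi=\epsilon+Ry$ with $\epsilon$ constant and $R$ antisymmetric. Every such Euclidean Killing vector occurs: take $\Theta_x$ to be $\xi^1(x)$ times the corresponding generator.

Write $W=V_0\phi^{-2}+\phi F$ with $F=V_0|y|^2+V_b\cdot y+V_1$. The condition $ZV=0$ gives $\chi\cdot\nabla F=0$, and (\ref{Ugen}) becomes
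\begin{equation}\label{UNJ}
U=\phi^5|\chi|^2+\frac\Delta\phi-\frac14\phi^2F^2,\qquad\Delta=\frac14|V_b|^2-V_0V_1 .
\end{equation}
For $SU(2)_R$, the last two terms are summed over $\alpha$. The $\xi^0$-axis, which is the singular locus of $N=0$, and the hyperplane $\xi^1=0$ are both invariant. Since the $V^\alpha$ form a triplet, it follows that $V_0^\alpha=0$ and that the $V_b^\alpha$ are independent.

\head{Case 1: $V_0=0$.}
This case includes all $SU(2)_R$ gaugings. Here $RV_b=0$ and $\epsilon\cdot V_b=0$, so the two terms in $\nabla_yU$ are orthogonal. A critical point thus has $FV_b=0$ and $\chi=\epsilon_0$, where $\epsilon_0$ is the projection of $\epsilon$ to $\ker R$. The remaining equation is
\[
5\phi^5|\epsilon_0|^2=\Delta/\phi+\tfrac12\phi^2F^2 .
\]
It has solutions only in the following cases.
\begin{enumerate}
\item[a)] $\epsilon_0=0$ and $V=0$. The zeros of $\chi$ are supersymmetric Minkowski vacua.
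\item[b)] $\epsilon_0\ne0$, $V_b=0$ and $V_1\ne0$. There are non-supersymmetric AdS vacua at $\phi^3=V_1^2/(10|\epsilon_0|^2)$. By (\ref{UNJ}) they are global minima.
\item[c)] $\epsilon_0\ne0$ and $V_b\ne0$. There are dS vacua at $F=0$ and $\phi^6=\Delta/(5|\epsilon_0|^2)$. Moving along $V_b$ changes only the last term of (\ref{UNJ}), so they are tachyonic.
\end{enumerate}
The gaugings in b) and c) have $C_{IJM}\ne0$ and lie outside the framework of \cite{GZ1}.

\head{Case 2: $V_0\ne0$.}
Gaugings of this type with $K=SO(2)$ were considered in \cite{CS,O}. A translation, a dilatation and the sign change $V\to-V$ bring us to $V_b=0$ and $V_0=1$. Then $\chi\cdot\nabla F=0$ forces $\epsilon=0$. The critical point equations are
\begin{equation}
2\phi^3R^{\mathsf T}Ry=Fy,\qquad5\phi^5|Ry|^2+V_1/\phi=\tfrac12\phi^2F^2 .
\end{equation}

At $y=0$ there is a line of Minkowski vacua if $V_1=0$. If $V_1>0$, there is a supersymmetric AdS vacuum at $\phi^3=2/V_1$.

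If $y\ne0$, then $R^{\mathsf T}Ry=\nu^2y$ and $F=2\phi^3\nu^2$. The value $\nu=0$ is impossible, since it would give both $V_1=0$ and $V_1=-|y|^2$. With $\nu>0$ and $z=\phi^6\nu^2$, we obtain
\begin{equation}\label{zeq}
V_1=\frac{8\nu z^{3/2}}{5z-1},\qquad|y|^2=2\nu\sqrt z\;\frac{z-1}{5z-1}.
\end{equation}
Positivity of $|y|^2$ requires $z<\frac15$ or $z>1$, and $V_1$ is monotonic in $z$ on each interval. For each $\nu$ there is therefore exactly one sphere of vacua if $V_1<0$ or $V_1>2\nu$, and none otherwise.

Put $\mathcal E=\phi^8\nu^4/(5z-1)$. Then $U=-3(z+3)\mathcal E$. In an orthonormal basis along $\ln\phi$ and $|y|$, the Hessian is
\begin{equation}
H=\mathcal E\begin{pmatrix}5z-9&\eta\\ \eta&-2(z-1)/z\end{pmatrix},\qquad\eta^2=\frac{6(z-1)(5z-1)}{z}.
\end{equation}
For $z<\frac15$ the vacuum is dS, and the second diagonal entry of $H$ is negative.

For $z>1$ the vacuum is AdS, and the BF bound reads $H-\frac13U\ge0$. The diagonal entries of $H-\frac13U$ are positive, and
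\[
\det\big(H-\tfrac13U\big)=6\,\mathcal E^2\,\frac{(z-1)^2(z-3)}{z}.
\]
The other directions have Hessian eigenvalues $\phi^2(\nu_i^2-\nu^2)$, where $\nu_i^2\ge0$ is an eigenvalue of $R^{\mathsf T}R$. These exceed $\frac13U$ by at least $\mathcal E(z-1)^2/z$.

\head{Summary for the non-Jordan family:}
The vacua are those listed in Cases 1 and 2. All dS vacua are tachyonic. The AdS vacua (\ref{zeq}) satisfy the BF bound if and only if $z\ge3$, that is, $V_1\ge12\sqrt3\,\nu/7$.

\section{Conclusions}

We have found all vacua of the three symmetric families for arbitrary gaugings with vector and tensor multiplets. In the Jordan theories, the gauge invariance of $Q$ and the vanishing of $N$ on the tensor directions reduce the critical point equations to those of the three-scalar model of \cite{GZ2}. The same two conditions fix the masses of all the other scalars, give the bound $m^2\ge\frac23U$, and exclude dS vacua from the magical theories. The non-Jordan family shows that a symmetric scalar manifold alone does not imply this bound.

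Across the three families, the stable dS vacua are exactly those of Section 4.2. We have not treated hypermultiplets or non-symmetric scalar manifolds, where $Q$ depends on the scalars. We also make no claim about the non-perturbative stability of the non-supersymmetric vacua.

\appendix
\section{Jordan algebra identities}

The structure theory used here can be found in \cite{FK}. The trace form $(x,y)=\tr(x\circ y)$ is positive, and the multiplication operators $L_xy=x\circ y$ are symmetric. The gradient of $N$ is $x^\#=\frac12x\times x$, where
\begin{equation}
x\times y=2x\circ y-(\tr x)y-(\tr y)x+\big[\tr x\tr y-(x,y)\big]e .
\end{equation}
The expression $(x\times y,z)$ is totally symmetric, and
\begin{equation}
\begin{gathered}
x^\#=N(x)x^{-1},\qquad(x^\#)^\#=N(x)x,\qquad N(x^\#)=N(x)^2,\\
e\times x=(\tr x)e-x,\qquad\tr x^\#=\tfrac12\big[(\tr x)^2-|x|^2\big].
\end{gathered}
\end{equation}
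For traceless $x$ one has $\tr x^3=3N(x)$.

Every generator that preserves $N$ has the form $Y=L_y+D$, with $\tr y=0$ and $D$ a derivation. Derivations are antisymmetric, annihilate $e$, and satisfy $(Dx,x^k)=0$ for all $k\ge0$.

For a primitive idempotent $c$, the eigenspaces of $L_c$ with eigenvalues $1,\frac12,0$ are $\R c$, $S$ and $\Gamma$. The subalgebra $\Gamma$ has the unit $f=e-c$, and its traceless elements satisfy $x\circ y=\frac12(x,y)f$. For $x,y\in\Gamma$ define
\[
\bar x=(\tr x)f-x,\qquad\langle x,y\rangle=\tfrac12(\bar x,y),\qquad\gamma_x=2L_x|_S .
\]
Then $\gamma_f=1$ and $\{\gamma_x,\gamma_y\}=2\gamma_{x\circ y}$. For $b\in S$,
\begin{equation}\label{cross}
c\times b=0,\qquad c\times x=\bar x,\qquad x\times y=2\langle x,y\rangle c,\qquad x\times b=(\gamma_x-\tr x)b .
\end{equation}

Finally, applying a derivation $D$ to $c^2=c$ and to $c\circ x=0$ gives $Dc\in S$ and $(Dx)_S=-\gamma_xDc$. Hence $Y=L_y+D$ satisfies
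\begin{equation}\label{eps}
Yc\in\R c\oplus S,\qquad(Yx)_S=\gamma_x\epsilon\quad(x\in\Gamma),\qquad\epsilon=\tfrac12y_S-Dc .
\end{equation}

\end{document}
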